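# Capacity of Noncoherent Correlated MIMO Channels to Within a Constant Gap via Polynomial-Time Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the noncoherent Rayleigh fading channel with $T$ transmit and $R$ receive antennas, in which the fading is constant over blocks of $N$ symbols and arbitrarily correlated across $L$ blocks. Let $M=\min(T,R)$. For $N\ge 2M$, we show that capacity equals an explicit expected log-determinant to within $O(M\log 2R)$ nats per symbol. This gap does not depend on the signal-to-noise ratio (SNR), the covariance matrix, $L$, or $N$. We construct codes that achieve capacity to within the same gap. Their length and complexity are polynomial in the channel dimensions and the logarithm of the SNR, and their encoder does not depend on the covariance matrix. For $N=2M-1$, both results hold with an additional double-logarithmic term. This case contains the correlated single-input multiple-output (SIMO) channel of Morgenshtern et al., and so answers their question about codes achieving the capacity pre-log. The receiver uses a Cholesky factorization to turn the noncoherent channel into a sequence of coherent ones.

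## I. Introduction

When the receiver knows the fading, the capacity of a multiple-input multiple-output (MIMO) Rayleigh channel is an expected log-determinant at every SNR [1]. In the *noncoherent setting*, only the fading statistics are known, and most results are asymptotic. For fading that is constant within a block and independent across blocks [2], the pre-log and a high-SNR expansion were found in [3], [4].

Correlated fading is less well understood. The single-antenna pre-log is known for correlated block fading [5] and, under a peak constraint, for stationary and block-stationary fading [6], [7]. Bounds for Gauss–Markov MIMO fading appear in [8]. Morgenshtern et al. [9] considered $L$ symbols whose fading covariance has rank $Q$. Under a nondegeneracy condition, they proved that the SIMO pre-log is

$$\min[\,1-1/L,\;R(1-Q/L)\,]. \tag{1}$$

Thus extra receive antennas can remove almost all of the cost of channel uncertainty. Koliander et al. [10] obtained a MIMO counterpart for generic covariances that differ between antenna pairs.

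The bounds in [9], [10] contain constants that depend on $L$ and on the covariance. They therefore do not locate capacity at a given SNR. For example, an arbitrarily small perturbation makes $Q=L$ and sends (1) to zero. It is also unclear from these bounds whether the gain can be realized efficiently, and the construction of codes achieving (1) was left open in [9]. The closest work we know is that of Karzand and Zheng [11]. Their algebraic recovery procedure needs $R\ge Q$ in the SIMO case, whereas the gain in (1) already appears at $R=2$.

This paper addresses both problems. For fading that is constant over $N\ge 2M-1$ symbols and arbitrarily correlated across blocks, we give a capacity approximation that is uniform in the covariance, together with polynomial-time codes that achieve it. The condition on $N$ is vacuous if $T=1$ or $R=1$. We do not treat $N<2M-1$, which includes MIMO fading that changes at every symbol when $M\ge2$.

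The upper bound uses a genie that splits an arbitrary input into two parts. One part is insensitive to the correlation. The other is a Gaussian matrix, whatever the input distribution. For the lower bound, we show that the output confines the inverses of the input matrices to an ellipsoid. Triangularizing this ellipsoid produces coherent channels, over which we code digit by digit.

Several ingredients come from earlier work. Inverting the input to linearize the noiseless problem is the device of [9, Sec. III]. For constant-modulus inputs, our quadratic form is essentially the metric of multiple-symbol differential detection, where Cholesky factors are used for sphere decoding [13]. Auxiliary output densities are used as in [4], [12], and subharmonicity was applied to related integrals in [10]. The code combines successive decoding [8], [14], diagonal layering [15], digit-wise universal coding [16], algebraic codes for the $m$-metric [17]–[19], and dithering [20].

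*Notation.* Logarithms are natural. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and

$$\ell(A)=\log\det(I+AA^{\mathsf H})=\ell(A^{\mathsf H}).$$

For a sequence of matrices $A=(A_1,\dots,A_L)$, we set $[A]=[A_1\cdots A_L]$ and $D(A)=\operatorname{diag}(A_1,\dots,A_L)$. A *standard Gaussian* matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. The symbol $O(x)$ denotes a quantity bounded in modulus by an *absolute* constant times $x$, for all values of all parameters.

## II. System Model

A *frame* consists of $L$ blocks of $N$ channel uses each. Within a frame,

$$Y_l=\sqrt\rho\,X_lH_l+W_l,\qquad l=1,\dots,L, \tag{2}$$

where $\rho>0$ is the SNR, $X_l\in\mathbb C^{N\times T}$, $H_l\in\mathbb C^{T\times R}$, and $W_l$ is standard Gaussian. The $L$ fading coefficients of each antenna pair form a $\mathcal{CN}(0,K)$ vector. Here $K$ is any positive semidefinite $L\times L$ matrix with unit diagonal. The fading vectors of the antenna pairs and the noise matrices are mutually independent and independent of the input. They are drawn anew in each frame.

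The capacity in nats per channel use is

$$C(\rho)=\frac1{LN}\sup I(X;Y),\qquad \text{subject to }\ \sum_l\mathbb E\|X_l\|^2\le LN, \tag{3}$$

and the pre-log is $\chi=\lim_{\rho\to\infty}C(\rho)/\log\rho$.

The case $L=1$ is the model of [2], [3]. The case $T=N=1$ is the model of [9], whose blocks are our frames. Since $K$ is arbitrary, $l$ may also index the resource blocks of a time–frequency grid.

Throughout, $M=\min(T,R)$ and $\lambda=\log(2R)$.

## III. Intuitive Analysis

Suppose that there is no noise, that $K$ has rank $Q$, and that $M$ transmit antennas are active. Let $S_l$ and $\bar Y_l$ consist of the first $M$ rows of $X_l$ and $Y_l$, and put $Z_l=S_l^{-1}$. Then

$$Z_l\bar Y_l=\sqrt\rho\,H_l .$$

Every fading vector lies in the range of $K$. This imposes $R(L-Q)$ *linear* equations on the $LM$ entries of each row of $[Z]$. An $M$-dimensional ambiguity remains, because the rows of $[Z]$ can be mixed freely. We therefore expect to determine $M\min[M(L-1),R(L-Q)]$ parameters of the matrices $S_l$. Once $S_l$ is known, so is $H_l$, and the other $N-M$ rows of the block are received coherently.

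With noise, the linear equations become the statement that $[Z]D(\bar Y)\Theta$ has entries of order one, where

$$\Theta=(I_L+\rho K^{\mathsf T})^{-1/2}\otimes I_R . \tag{4}$$

Each row of $[Z]$ is then confined to an ellipsoid that the receiver can compute. The logarithm of its reciprocal volume should replace the count of equations.

Two things remain to be shown. First, inputs with ill-conditioned $S_l$, unequal powers, or more than $M$ active antennas cannot do much better. Second, the volume can be converted into rate efficiently, although the ellipsoid is random and unknown to the transmitter.

## IV. The Capacity and Codes That Approach It

Restrict each $H_l$ to its first $M$ rows, and define

$$\Psi=\mathbb E\,\ell\big(\sqrt{1+\rho}\,D(H)\Theta\big),\qquad
\Phi=M\Big(1-\frac MN\Big)\log(1+\rho)+\frac{M}{LN}\,\Psi . \tag{5}$$

Let $\eta=0$ if $N\ge 2M$, and $\eta=\log(1+\log(1+\rho))$ if $N=2M-1$. The following two theorems hold with an absolute constant $c$.

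**Theorem 1.** *If $N\ge 2M-1$, then for all $L$, $K$, and $\rho$,*

$$\Phi-cM\lambda\;\le\; C(\rho)\;\le\;\Phi+cM\lambda+\eta/N. \tag{6}$$

**Theorem 2.** *Let $N\ge 2M-1$, $0<r\le\Phi-cM\lambda$, and $0<\varepsilon<1$. There is an explicit dithered code of rate at least $r$ such that:*

1. *every message has error probability at most $\varepsilon$;*
2. *the vector sent in each channel use has norm at most one;*
3. *the encoder is determined by $L,N,M,\rho,r,\varepsilon$, and does not depend on $K$;*
4. *the code length and the number of operations for construction, encoding, and decoding are bounded by a fixed polynomial in $L$, $N$, $R$, $\log(2+\rho)$, and $\log(2/\varepsilon)$.*

*Remark 1.* An operation is an arithmetic operation, square root, or comparison of real numbers, or an operation in $\mathbb F_{64}$. The dither is a uniform random string shared by both ends, and error probabilities are averaged over it. For a given $K$, it can be fixed without increasing the average error probability. We make no attempt to optimize $c$.

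*Remark 2.* Neither the condition on $N$ nor the term $\eta$ can be dropped from (6). For $L=1$ and $N<2M-1$, the pre-log is $\lfloor N/2\rfloor\lceil N/2\rceil/N$ [3], which exceeds that of $\Phi$. For $T=R=N=L=1$, $\Phi$ is bounded, while capacity grows as $\log\log\rho$ [12].

We next describe some consequences.

### A. The pre-log

Let $\Pi$ be the orthogonal projection onto the kernel of $K^{\mathsf T}$.

**Corollary 3.** *Let $N\ge2M-1$. The matrix $D(H)(\Pi\otimes I_R)$ has an almost surely constant rank $\varrho$, and*

$$\chi=M\Big(1-\frac MN\Big)+\frac{M\varrho}{LN}.$$

*The codes of Theorem 2 achieve this pre-log. If $K$ has rank $Q$ and all its $Q\times Q$ principal submatrices are nonsingular, then*

$$\varrho=\min[\,M(L-1),\;R(L-Q)\,]. \tag{7}$$

The proof is in Appendix A. The last hypothesis is equivalent to Property (A) of [9], and $T=N=1$ recovers (1). Under this hypothesis, $R=2T$ and $L\ge2Q-1$ give $\chi=T(1-T/(LN))$. This is the pre-log of a channel that stays constant over the entire frame.

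### B. A closed form and stationary fading

For $T\ge R$, Section V-B shows that Theorem 1 also holds with $\Phi$ replaced by

$$\Phi_0=R\log(1+\rho)-\frac{R^2}{LN}\log\det(I+\rho K). \tag{8}$$

Since the gap does not depend on $L$, the bounds survive the limit $L\to\infty$. Suppose, for instance, that the fading is stationary across blocks, with spectral density $f$ on $[0,1]$. Then $\lim_LC(\rho)$ exists by superadditivity. For $T\ge R$, Szegő's theorem places this limit within the gap in (6) of

$$R\log(1+\rho)-\frac{R^2}{N}\int_0^1\log(1+\rho f(\omega))\,d\omega .$$

### C. The transmit antennas need not cooperate

**Corollary 4.** *Let $T\le R$ and $N\ge 2T-1$. Suppose that the transmit antennas belong to separate users, each with its own message and average power $1/T$. Then the sum capacity satisfies (6). A sum rate of at least $\Phi-cM\lambda$ is achieved with the error probability and complexity stated in Theorem 2.*

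Here the split of the rate between the users may depend on $K$. The proof is in Appendix C.

## V. Proof of the Upper Bound in (6)

We treat the cases $T\le R$ and $T\ge R$ separately, after two lemmas. The first is used throughout the paper.

**Lemma 5.** *Let $A$ and $B$ have the same size, with $p$ rows or $p$ columns.*

- *(a) $\ell(A+B)\le\ell(A)+\ell(B)+p\log2$.*
- *(b) Multiplying $A$ on either side by a matrix $S$ increases $\ell(A)$ by at most $2p\log\max(1,\|S\|_{\rm op})$.*
- *(c) If $A$ is random, then $\mathbb E\,\ell(A)\le p\log(1+\mathbb E\|A\|^2/p)$.*
- *(d) If $A$ is standard Gaussian with no more rows than columns, then $\mathbb E\log\det AA^{\mathsf H}\ge-1$.*

*Proof.* For (a), use $(A+B)(A+B)^{\mathsf H}\preceq2AA^{\mathsf H}+2BB^{\mathsf H}$, together with $\det(I+P+P')\le\det(I+P)\det(I+P')$ for $P,P'\succeq0$. Part (b) follows by comparing singular values, and (c) is Jensen's inequality. In (d), the determinant is distributed as a product of independent Gamma variables with distinct positive integer shapes. The expected logarithm of such a variable exceeds $-1$ for shape one and is positive otherwise. ∎

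**Lemma 6.** *Let $N\ge 2M-1$, and let $X$ satisfy (3). Let $P_l=\sqrt\rho X_lZ_l+\tilde W_l$, where $Z_l\in\mathbb C^{T\times M}$ and $\tilde W_l\in\mathbb C^{N\times M}$ are standard Gaussian, and $X_l,Z_l,\tilde W_l$ are independent for each $l$. Then*

$$\sum_l h(P_l)\le LM(N-M)\log(1+\rho)+M\sum_l\mathbb E\,\ell(\sqrt\rho X_lZ_l)+L\eta+O(LNM\lambda).$$

*Proof.* Put $\beta=1+\rho$ and $\alpha=M-\theta$, where $\theta=0$ if $N\ge2M$ and $\theta=1/(M(1+\log\beta))$ otherwise. The product representation used for Lemma 5(d) gives

$$\int_{\mathbb C^{N\times M}}\det(P^{\mathsf H}P)^{-\alpha}e^{-\|P\|^2/\beta}\,dP=\pi^{NM}\beta^{M(N-\alpha)}\prod_{j=1}^M\frac{\Gamma(N-j+1-\alpha)}{\Gamma(N-j+1)} .$$

Each ratio is at most one, except possibly when $N=2M-1$ and $j=M$. In that case it is at most $\Gamma(\theta)\le1/\theta=Me^\eta$. Also $\beta^{M\theta}\le e$.

Differential entropy is at most the cross-entropy with respect to the normalized integrand. Since $\alpha\log\det P^{\mathsf H}P\le M\ell(P)$, we obtain

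$$h(P_l)\le M(N-M)\log\beta+M\,\mathbb E\,\ell(P_l)+\frac{\mathbb E\|P_l\|^2}{\beta}+\eta+O(NM\lambda).$$

The power constraint gives $\sum_l\mathbb E\|P_l\|^2\le LNM\beta$. By Lemma 5(a) and (c),

$$\mathbb E\,\ell(P_l)\le\mathbb E\,\ell(\sqrt\rho X_lZ_l)+M\log(2+2N).$$

Finally, $\log(1+N)\le\log M+N/M$, so $M^2\log(2+2N)=O(NM\lambda)$. ∎

### A. First part: $T\le R$

Here $M=T$. Fix an input satisfying (3). Let $Z_l$, $\tilde W_l$, and $W'_l$ be standard Gaussian matrices of sizes $M\times M$, $N\times M$, and $M\times R$, independent of each other and of everything else. With $\delta^2=1/(R(1+\rho))$, define

$$P_l=\sqrt\rho X_lZ_l+\tilde W_l,\qquad V_l=H_l+\delta W'_l,\qquad A_l=Z_l^{-1}V_l .$$

A genie gives $P$ and $A$ to the receiver. Then

$$I(X;Y)\le I(X;P)+I(X;A\mid P)+I(X;Y\mid P,A). \tag{9}$$

*The first term.* We have $h(P\mid X)=LNM\log(\pi e)+M\sum_l\mathbb E\,\ell(\sqrt\rho X_l)$. Jensen's inequality in $Z_l$ gives

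$$\mathbb E\,\ell(\sqrt\rho X_lZ_l)\le\mathbb E\,\ell(\sqrt{\rho M}X_l)\le\mathbb E\,\ell(\sqrt\rho X_l)+M\log M .$$

Lemma 6 therefore yields

$$I(X;P)\le LM(N-M)\log(1+\rho)+L\eta+O(LNM\lambda). \tag{10}$$

*The second term.* The pair $(X,\tilde W)$ is independent of $(Z,A)$. Hence

$$I(X;A\mid P)\le I(X,\tilde W,Z;A)=I(Z;A),$$

which no longer involves the input.

Put $\Theta'=(K^{\mathsf T}+\delta^2I)^{-1/2}\otimes I_R$. The matrix $[V]\Theta'$ is standard Gaussian, and $[V]=[Z]D(A)$. So, for a normalizing constant $\gamma$,

$$p(A\mid Z)=\gamma\prod_l|\det Z_l|^{2R}\exp\big(-\|[Z]D(A)\Theta'\|^2\big).$$

Let $J'=I+D(A)\Theta'^2D(A)^{\mathsf H}$. To compute $p(A)$, integrate $p(A\mid Z')$ against the standard Gaussian density of $Z'$, and substitute $Z'=Z+\Delta$. This gives

$$p(A)=\gamma\,(\det J')^{-M}\,e^{-\operatorname{tr}[Z]J'[Z]^{\mathsf H}}\;\mathbb E_\Delta|f(\Delta)|^2 .$$

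Here $\Delta$ has density proportional to $\exp(-\operatorname{tr}[\Delta]J'[\Delta]^{\mathsf H})$, and

$$f(\Delta)=e^{-\operatorname{tr}[\Delta]J'[Z]^{\mathsf H}}\prod_l\det(Z_l+\Delta_l)^R .$$

The function $f$ is entire and $\Delta$ is circularly symmetric. Thus $\mathbb E f(\Delta)=f(0)$, and $\mathbb E|f(\Delta)|^2\ge|f(0)|^2$. It follows that

$$p(A)\ge(\det J')^{-M}e^{-\|[Z]\|^2}p(A\mid Z),$$

and hence $I(Z;A)\le M\,\mathbb E\log\det J'+LM^2$.

Next,

$$\det J'=\frac{\det\big(D(Z)D(Z)^{\mathsf H}+D(V)\Theta'^2D(V)^{\mathsf H}\big)}{\prod_l\det Z_lZ_l^{\mathsf H}} .$$

Applying Jensen's inequality in $Z$ to the numerator and Lemma 5(d) to the denominator, we get

$$\mathbb E\log\det J'\le\mathbb E\,\ell(D(V)\Theta')+LM\log M+L .$$

Now $\|\delta\Theta'\|_{\rm op}\le1$. Also $\Theta'^2\preceq R(1+\rho)\Theta^2$, because $\rho\delta^2\le1$. Splitting $V=H+\delta W'$ and using Lemma 5(a)–(c) gives $\mathbb E\,\ell(D(V)\Theta')\le\Psi+O(LM\lambda)$. Therefore

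$$I(X;A\mid P)\le M\Psi+O(LM^2\lambda). \tag{11}$$

*The third term.* The genie's variables nearly determine the output:

$$Y_l-P_lA_l=W_l-\tilde W_lA_l-\sqrt\rho\,\delta X_lW'_l .$$

Consider the row of this matrix that corresponds to a row $x$ of $X_l$. Given $(A,X,W')$, it is Gaussian with mean $-\sqrt\rho\,\delta xW'_l$ and covariance $I+A_l^{\mathsf H}A_l$. Compare it with the zero-mean Gaussian density of the same covariance. Its entropy given $A$ is then at most

$$R\log(\pi e)+\mathbb E\,\ell(A_l)+\rho\delta^2R\,\mathbb E\|x\|^2 ,$$

and $\rho\delta^2R\le1$. By Jensen's inequality and Lemma 5(d),

$$\mathbb E\,\ell(A_l)=\mathbb E\log\frac{\det(Z_lZ_l^{\mathsf H}+V_lV_l^{\mathsf H})}{\det Z_lZ_l^{\mathsf H}}\le M\log(M+2R)+1 .$$

Sum over the $LN$ rows, and subtract $h(Y\mid P,A,X)\ge h(W)=LNR\log(\pi e)$. We obtain

$$I(X;Y\mid P,A)\le O(LNM\lambda). \tag{12}$$

Substituting (10)–(12) into (9), dividing by $LN$, and using $M\le N$ proves the upper bound.

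### B. Second part: $T\ge R$

Here $M=R$. We bound $h(Y)\le\sum_lh(Y_l)$ by Lemma 6, with $Z_l=H_l$ and $\tilde W_l=W_l$. The conditional entropy is

$$h(Y\mid X)=LNR\log(\pi e)+R\,\mathbb E\log\det\big(I+\rho D(X)(K\otimes I_T)D(X)^{\mathsf H}\big).$$

Let $\Omega$ be an independent $T\times R$ standard Gaussian matrix, common to all blocks, and put $X'_l=X_l\Omega/\sqrt R$. Since $\mathbb E\,\Omega\Omega^{\mathsf H}=RI_T$, concavity shows that replacing $(X,I_T)$ by $(X',I_R)$ does not increase the last expectation. Moreover,

$$\mathbb E\,\ell(\sqrt\rho X_lH_l)=\mathbb E\,\ell(\sqrt{\rho R}X'_l)\le\mathbb E\,\ell(\sqrt\rho X'_l)+R\log R .$$

Consequently,

$$I(X;Y)\le LR(N-R)\log(1+\rho)+R\,\mathbb E\,\tau(X')+L\eta+O(LNR\lambda), \tag{13}$$

where, for matrices $B_l$ with $R$ columns,

$$\tau(B)=\sum_l\ell(\sqrt\rho B_l)-\log\det\big(I+\rho D(B)(K\otimes I_R)D(B)^{\mathsf H}\big).$$

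Take $(h_l)_l\sim\mathcal{CN}(0,K\otimes I_R)$ and independent standard Gaussian vectors $w_l$. Then $\tau(B)$ is the relative entropy between the joint law of the vectors $\sqrt\rho B_lh_l+w_l$ and the product of their marginals. By data processing, appending rows to the $B_l$ cannot decrease $\tau$.

Append the rows of $I_R$ to each $X'_l$. The resulting matrices $B_l$ satisfy $B_l^{\mathsf H}B_l=I+X_l'^{\mathsf H}X'_l\succeq I$. The subtracted term in $\tau(B)$ is therefore at least $R\log\det(I+\rho K)$. Also $\ell(\sqrt\rho B_l)\le R\log(1+\rho)+\ell(X'_l)$, and $\ell(X'_l)\le\|X'_l\|^2$. Hence

$$\mathbb E\,\tau(X')\le LR\log(1+\rho)-R\log\det(I+\rho K)+LN .$$

With (13), this gives $C(\rho)\le\Phi_0+O(M\lambda)+\eta/N$.

Finally, $D(H)$ in (5) is now square. Dropping the identity matrix in $\ell$ and using Lemma 5(d), we find

$$\Psi\ge LR\log(1+\rho)-R\log\det(I+\rho K)-L .$$

Thus $\Phi_0\le\Phi+1$, and the upper bound follows. ∎

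## VI. Proof of Theorem 2

Theorem 2 and Fano's inequality imply the lower bound in (6). This section therefore also completes the proof of Theorem 1.

### A. Architecture of the proof

- Step 1: Choose a constellation in which every $S_l$ is well conditioned.
- Step 2: Use a Cholesky factorization to obtain a coherent channel for each input row.
- Step 3: Show that the log-determinants of these channels add up to $LN\Phi$, up to the permitted loss.
- Step 4: Compute an estimate and an error scale for each real input coordinate.
- Step 5: Convert these into strings of digits with few errors.
- Step 6: Protect the digits by an algebraic code, layered diagonally across frames.

### B. Step 1: Choice of the constellation

We use the first $M$ transmit antennas, so that $X_l$ is $N\times M$ and $H_l$ is $M\times R$. Put

$$q=64,\qquad b=\lceil\log_q(1+\rho)\rceil,\qquad n=2LNM,\qquad \mathcal G=q^{-b}\mathbb Z\cap[0,1).$$

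A frame carries $n$ real *coordinates* $u_1,\dots,u_n\in\mathcal G$. They are the real and imaginary parts of matrices $U_l\in\mathbb C^{N\times M}$. We order them by block and then by row. Within a row, the $M$ real parts precede the $M$ imaginary parts. The dither of Step 5 makes the coordinates independent and uniform.

We transmit

$$X_l=\frac12\begin{bmatrix}I_M\\0\end{bmatrix}+\frac{U_l}{8M}. \tag{14}$$

Every row has norm at most one. Let $S_l$ consist of the first $M$ rows of $X_l$, and let $Z_l=S_l^{-1}$. Since $\|S_l-I/2\|\le\sqrt2/8<1/4$, we have

$$\|S_l\|_{\rm op}\le1,\qquad\|Z_l\|_{\rm op}\le4 .$$

### C. Step 2: Reduction to coherent channels

Let $\bar Y_l$ and $\bar W_l$ consist of the first $M$ rows of $Y_l$ and $W_l$. The receiver computes

$$J=I+D(\bar Y)\Theta^2D(\bar Y)^{\mathsf H}=FF^{\mathsf H},$$

where $F$ is *upper* triangular, with $M\times M$ blocks $F_{kl}$. Define

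$$G_l=-\sum_{k<l}Z_kF_{kl},\qquad \Xi_l=Z_lF_{ll}-G_l .$$

Then $[\Xi]=[Z]F$, and

$$F_{ll}=S_lG_l+S_l\Xi_l . \tag{15}$$

Once the earlier blocks are decoded, the receiver knows both $F_{ll}$ and $G_l$. So (15) is a coherent channel with input $S_l$, channel matrix $G_l$, and disturbance $S_l\Xi_l$.

For the other rows, put

$$B_l=Z_l\bar Y_l=\sqrt\rho H_l+Z_l\bar W_l .$$

This matrix is known once $S_l$ is decoded. If $x$ is one of the last $N-M$ rows of $X_l$, with received row $y$ and noise row $w$, then

$$y=xB_l+(w-xZ_l\bar W_l). \tag{16}$$

Thus each of the $LN$ input rows $x$ satisfies a relation

$$o=xG+z, \tag{17}$$

in which $o$ and $G$ can be computed from $Y$ and the preceding rows. The disturbance $z$ may depend on $x$ and $G$. We will use only its second moment.

### D. Step 3: Analysis of the coherent channels

**Lemma 7.** *With sums taken over the $LN$ rows of a frame,*

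$$\sum\mathbb E\|z\|^2\le33LNR,\qquad\sum\mathbb E\,\ell(G)\ge LN\Phi-O(n\lambda),\qquad\sum\mathbb E\|G\|^2=O\big(LN(1+\rho)R^2\big).$$

*Proof.* We have $\|\Theta\|_{\rm op}\le1$ and

$$\mathbb E\|\sqrt\rho\,[H]\Theta\|^2=MR\operatorname{tr}\big(\rho K(I+\rho K)^{-1}\big)\le LMR .$$

Therefore

$$\sum_l\mathbb E\|\Xi_l\|^2=\mathbb E\operatorname{tr}[Z]J[Z]^{\mathsf H}=\mathbb E\|[Z]\|^2+\mathbb E\|[B]\Theta\|^2\le16LM+17LMR\le33LMR. \tag{18}$$

The disturbance in (16) has second moment at most $17R$. This proves the first claim.

For the second claim, note that $\mathbb E\|\sqrt{1+\rho}\,H_l-B_l\|^2\le17MR$. By Lemma 5,

$$\mathbb E\,\ell(B_l)\ge M\log(1+\rho)-O(M\lambda),\qquad\mathbb E\,\ell(D(B)\Theta)\ge\Psi-O(LM\lambda).$$

Since $D(B)=D(Z)D(\bar Y)$, Lemma 5(b) gives $\mathbb E\log\det J\ge\Psi-O(LM\lambda)$. On the other hand, (15) implies

$$\log\det J=\sum_l\log\det F_{ll}F_{ll}^{\mathsf H}\le\sum_l\ell(F_{ll})\le\sum_l\ell(G_l)+\ell(D(\Xi))+LM\log2 .$$

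By (18) and Lemma 5(c), $\mathbb E\,\ell(D(\Xi))=O(LM\lambda)$. Hence $\sum_l\mathbb E\,\ell(G_l)\ge\Psi-O(LM\lambda)$. Each $G_l$ serves $M$ rows and each $B_l$ serves $N-M$ rows, so the second claim follows from (5).

For the third claim, we have $\|G_l\|\le4\|F_{ll}\|+\|\Xi_l\|$ and

$$\|F_{ll}\|^2\le\operatorname{tr}J_{ll}\le M+\|\bar Y_l\|^2 .$$

Now use (18), $\mathbb E\|\bar Y_l\|^2\le(1+\rho)MR$, and $\mathbb E\|B_l\|^2\le(16+\rho)MR$. ∎

### E. Step 4: Successive estimation of the coordinates

**Lemma 8.** *From $Y$ and $u_1,\dots,u_{i-1}$, one can compute in polynomial time numbers $\hat u_i$ and $\sigma_i\in[(1+\rho)^{-1},1]$ such that*

$$\sum_{i=1}^n\mathbb E\log\frac1{\sigma_i}\ge LN\Phi-O(n\lambda),\qquad\sum_{i=1}^n\mathbb E\frac{(\hat u_i-u_i)^2}{\sigma_i^2}\le18Rn .$$

*Proof.* Consider one relation (17). Let $x(v)$ be the row that (14) assigns to coordinates $v\in\mathbb R^{2M}$. Completing the square gives

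$$\|o-x(v)G\|^2+\|v\|^2=\|\Lambda(v-\bar v)\|^2+m_0 ,$$

where $m_0\ge0$ and $\Lambda$ is lower triangular with positive diagonal. The matrix $\Lambda^{\mathsf T}\Lambda$ is the real form of $I+GG^{\mathsf H}/(8M)^2$. Hence

$$1\le\Lambda_{ii}^2\le1+\|G\|^2,\qquad\sum_i\log\Lambda_{ii}=\ell\big(G/(8M)\big)\ge\ell(G)-O(M\lambda).$$

At the true coordinates, the $i$th entry of $\Lambda(v-\bar v)$ has the form $\Lambda_{ii}(u_i-\hat u_i)$. Here $\hat u_i$ depends only on $o$, $G$, and the earlier coordinates of the row. Therefore

$$\sum_i\Lambda_{ii}^2(u_i-\hat u_i)^2\le\|z\|^2+2M .$$

Set $\sigma_i=\max(1/\Lambda_{ii},1/(1+\rho))$. Summing over the rows and using the first estimate of Lemma 7 proves the second claim. For the first claim, note that

$$\log\frac1{\sigma_i}\ge\log\Lambda_{ii}-\frac12\log\Big(1+\frac{\Lambda_{ii}^2}{(1+\rho)^2}\Big).$$

By Jensen's inequality and the third estimate of Lemma 7, the subtracted terms have total expectation $O(n\lambda)$. The second estimate of Lemma 7 completes the proof. ∎

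### F. Step 5: From estimates to digits

Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$ by a fixed bijection. Coordinate $i$ carries a string in $\mathbb F_q^b$. It uses independent uniform dithers $a_i\in\mathbb F_q^b$ and $d_i\in\mathcal G$, drawn anew in each frame.

The encoder adds $a_i$ to the string and reads the result as the base-$q$ expansion of a number $v_i\in\mathcal G$. It sends $u_i=v_i+d_i\bmod1$. For every message, all the $u_i$ and $v_i$ are independent and uniform. In particular, $v_i$ is independent of $(\hat u_i-u_i,\sigma_i)$.

The receiver forms

$$\hat v_i=\hat u_i-d_i=v_i+(\hat u_i-u_i)\pmod 1 .$$

It keeps the first $k_i=\lfloor\log_q(1/\sigma_i)\rfloor\le b$ digits of $\hat v_i$, and subtracts the corresponding digits of $a_i$. Define $e_i$ so that the longest correct prefix of the resulting string has length $k_i-e_i$.

Condition on $(\hat u_i-u_i,\sigma_i)$, and put $\zeta_i=1+|\hat u_i-u_i|/\sigma_i$. The first $j$ digits are wrong only if the shift $\hat u_i-u_i$ moves $v_i$ out of its base-$q$ interval of length $q^{-j}$. For $j\le k_i$, this has probability at most

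$$q^j\big(|\hat u_i-u_i|+q^{-b}\big)\le q^{j-k_i}\zeta_i .$$

The conditional mean of $e_i$ is therefore at most

$$\sum_{m\ge0}\min(1,\zeta_iq^{-m})\le\log_q\zeta_i+3 .$$

Lemma 8 and Jensen's inequality give $\sum_i\mathbb E\log\zeta_i=O(n\lambda)$. Consequently, the number

$$\mu=\frac1n\sum_{i=1}^n\mathbb E(k_i-2e_i)$$

satisfies

$$\mu\le b,\qquad 2M\mu\log q\ge\Phi-O(M\lambda). \tag{19}$$

### G. Step 6: The outer code and diagonal layering

We need a code whose success depends only on the total number of digits received and the total number in error. The following lemma is proved in Appendix B.

**Lemma 9.** *For positive integers $s$, $b$, and $k_0\le sb$, there is a linear code that maps $\mathbb F_q^{k_0}$ to $s$ strings of length $b$ and has the following property. Suppose that the decoder is given, for each $j$, a string of length $k_j\le b$ whose first $k_j-e_j$ digits agree with the $j$th transmitted string. The integers $0\le e_j\le k_j$ are unknown. If*

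$$\sum_{j=1}^s(k_j-2e_j)>k_0+4s,$$

*then the decoder recovers the message. Construction, encoding, and decoding take a number of operations polynomial in $sb$.*

Let $r'=r/(2M\log q)$ be the target rate in digits per coordinate. By (19), we have $r'\le\mu-7$ once $c$ is large enough. Put

$$\nu=\lceil2b^2\log(nb/\varepsilon)\rceil,\qquad s=n\nu,\qquad k_0=\lceil sr'(1+1/b)\rceil .$$

Since $r'\le b$, we get $k_0\le sr'+2s\le s(\mu-5)$.

We send $nb$ codewords of the code in Lemma 9, numbered $1,\dots,nb$. The frames are grouped into batches of $\nu$ frames, indexed by $f=1-n,\dots,nb-1$. In every frame of batch $f$, coordinate $i$ carries one string of codeword $f+i$. If $f+i$ lies outside $1,\dots,nb$, the coordinate carries the zero string.

Each codeword thus occupies $s$ distinct frames and uses each coordinate index exactly $\nu$ times. The rate in digits per coordinate is

$$\frac{nb\,k_0}{(nb+n-1)s}\ge r' .$$

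The receiver decodes the codewords in increasing order. Suppose that codeword $j$ occupies coordinate $i$ of some frame. Coordinates $1,\dots,i-1$ of that frame belong to earlier codewords or carry the zero string. If no error has occurred so far, the receiver knows them and can carry out Steps 2, 4, and 5.

To bound the probability of a first error, we may therefore compute all the $k_i,e_i$ from the true preceding coordinates. For one codeword, the $s$ values of $k_i-2e_i$ come from different frames and are independent. They lie in $[-b,b]$, and their sum has mean $s\mu$. By Lemma 9, decoding fails only if this sum is at most $k_0+4s\le s\mu-s$. Hoeffding's inequality and a union bound show that the total error probability is at most

$$nb\,\exp\big(-s/(2b^2)\big)\le\varepsilon .$$

The encoder uses only $L,N,M,b,r,\varepsilon$. There are $(nb+n-1)\nu$ frames. Each requires matrix products, inversions, and Cholesky factorizations of size at most $2LR$, together with the extraction of at most $nb$ digits. With Lemma 9, this gives the stated complexity. ∎

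## VII. Conclusions and Future Work

For block fading with $N\ge2M$ and arbitrary correlation across blocks, one log-determinant gives the noncoherent capacity to within $O(M\log2R)$ at every SNR. Polynomial-time codes attain this rate with an encoder that does not know the covariance. For $N=2M-1$, the same holds up to a double-logarithmic term. In particular, the SIMO pre-log gain of [9] can be realized efficiently.

The main case left open is $N<2M-1$. There, using fewer antennas can be better, and for $N<M$ the input has no $M\times M$ submatrix to invert. It would also be useful to remove the factor $\log 2R$, which is of the order of the array gain. Finally, the constant $c$ given by our construction is large. Replacing the outer code by a soft-decision code may lead to a practical scheme.

## Appendix A: Proof of Corollary 3

The minors of $D(H)(\Pi\otimes I_R)$ are polynomials in Gaussian variables. Its rank is therefore almost surely equal to its maximum $\varrho$ over the support of $H$.

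For fixed $K$, the matrix $\sqrt{1+\rho}\,(\Theta-\Pi\otimes I_R)$ stays bounded as $\rho\to\infty$. By Lemma 5, replacing $\Theta$ by $\Pi\otimes I_R$ changes $\Psi$ by a bounded amount. For a matrix $B$ with $LM$ rows, $\ell(\sqrt{1+\rho}B)/\log(1+\rho)$ tends to $\operatorname{rank}B$. For $\rho\ge2$, it is at most $LM+\ell(B)$. Dominated convergence gives $\Psi/\log\rho\to\varrho$, and Theorems 1 and 2 give the first two assertions.

It remains to prove (7). Put $m=L-Q$. We may assume $m\ge1$, since $\Pi=0$ otherwise. Let $\mathcal V$ be the range of $K$, and let $h_{t,j}\in\mathcal V$ be the fading vector of antenna pair $(t,j)$. The left kernel of $D(H)(\Pi\otimes I_R)$ consists of the tuples $\xi_1,\dots,\xi_M\in\mathbb C^L$ such that

$$\sum_{t=1}^M\xi_t\circ h_{t,j}\in\mathcal V,\qquad j=1,\dots,R, \tag{20}$$

where $\circ$ is the entrywise product. These are $Rm$ linear conditions, and constant vectors $\xi_t$ satisfy them. Thus $\varrho\le\min[M(L-1),Rm]$.

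For the reverse inequality we exhibit one fading realization, in the spirit of [9, Lemma 8]. By hypothesis, any $Q$ entries of a vector in $\mathcal V$ can be prescribed, and they determine the vector. Hence a nonzero vector in $\mathcal V$ has more than $m$ nonzero entries. Every set of $m+1$ positions is the support of a vector in $\mathcal V$, unique up to scaling.

For $p=1,\dots,M(Q-1)$, let $t_p=\lceil p/(Q-1)\rceil$, and let $l_p\in\{1,\dots,L\}$ be congruent to $p$ modulo $L$. This list is empty if $Q=1$. Each set $\mathcal B_t=\{l_p:t_p=t\}$ has $Q-1$ elements.

For $j\le M$, choose $h_{j,j}$ with support equal to the complement of $\mathcal B_j$, and set $h_{t,j}=0$ for $t\ne j$. These $M$ instances of (20) force each $\xi_t$ to be constant outside $\mathcal B_t$. After subtracting these $M$ constants, we may assume that $\xi_t$ is supported in $\mathcal B_t$.

Split the list of indices $p$ into consecutive runs of length $m$, the last possibly shorter. Assign the runs in order to the remaining $R-M$ receive antennas, until runs or antennas are exhausted. For an antenna $j$ that has a run, choose $h_{t,j}$ to equal one at the positions $l_p$ with $p$ in the run and $t_p=t$, and zero elsewhere on $\mathcal B_t$.

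The positions $l_p$ in a run are distinct. So the vector in (20) has entry $\xi_{t_p}(l_p)$ at each of these at most $m$ positions, and is zero elsewhere. It must therefore vanish. The kernel thus has dimension at most

$$M+\max[0,\;M(Q-1)-(R-M)m].$$

Subtracting this from $LM$ gives $\varrho\ge\min[M(L-1),Rm]$. ∎

## Appendix B: Proof of Lemma 9

The code is of the type introduced in [17], and the decoder is of Berlekamp–Welch type. We use the following facts about the tower of function fields

$$\mathcal F_m=\mathbb F_{64}(x_1,\dots,x_m),\qquad x_{i+1}^8+x_{i+1}=\frac{x_i^8}{x_i^7+1}.$$

- The genus $g$ of $\mathcal F_m$ is at most $8^m$, and $x_1$ has a unique pole $P_\infty$, which is rational. The 56 places $x_1=\alpha$ with $\alpha\in\mathbb F_{64}$ and $\alpha^8+\alpha\ne0$ split completely, giving $7\cdot8^m$ rational places [21].
- A basis of the Riemann–Roch space $\mathcal L(dP_\infty)$, given by explicit rational expressions in the $x_i$, can be computed in time polynomial in $8^m$ and $d$ [22].

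At each split place, $x_1-\alpha$ is a local parameter. Each tower equation has derivative one in its new variable, and its right side is regular at that place. Local expansions to order $b$ can therefore be computed in polynomial time by Hensel lifting.

Take the least $m\ge1$ with $7\cdot8^m\ge s$. Then $g\le2s$, since $g=0$ for $m=1$ and $8^m<8s/7$ otherwise. Choose $s$ of the split places, $P_1,\dots,P_s$, with local parameters $t_1,\dots,t_s$.

Put $d=k_0+g$. By the Riemann–Roch theorem, $\dim\mathcal L(dP_\infty)>k_0$. We may thus identify messages with the functions $f$ in a $k_0$-dimensional subspace. The $j$th transmitted string consists of the first $b$ coefficients of the expansion of $f$ in $t_j$.

Regard the $j$th received string as a polynomial $y_j$ in $t_j$, so that $y_j\equiv f\pmod{t_j^{k_j-e_j}}$. Let $\kappa=\sum_{j=1}^sk_j$ and $e=\sum_{j=1}^se_j$. The hypothesis implies $\kappa-2e\ge d+g+1$. The decoder computes $d'=\lfloor(\kappa-d+g-1)/2\rfloor$, which satisfies

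$$d'\ge e+g,\qquad d+d'<\kappa-e . \tag{21}$$

By linear algebra, it finds a nonzero $\varphi\in\mathcal L(d'P_\infty)$ and an $\omega\in\mathcal L((d+d')P_\infty)$ such that

$$\varphi\,y_j\equiv\omega\pmod{t_j^{k_j}},\qquad j=1,\dots,s .$$

Such a pair exists. Indeed, $\dim\mathcal L(d'P_\infty)\ge e+1$ by (21), so some nonzero $\varphi$ vanishes to order at least $e_j$ at each $P_j$. We can then take $\omega=\varphi f$.

For any solution, the function $\varphi f-\omega$ has at least $\kappa-e$ zeros and at most $d+d'$ poles, counted with multiplicity. By (21), it is zero. Hence $f=\omega/\varphi$.

The decoder obtains $f$ by solving the linear system $\varphi f\equiv\omega\pmod{t_j^b}$, $j=1,\dots,s$. Its solution in $\mathcal L(dP_\infty)$ is unique, because $sb\ge\kappa>d+d'$. All these linear systems have size $O(sb)$. ∎

## Appendix C: Proof of Corollary 4

Allowing the users to cooperate gives the upper bound.

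For the lower bound, we keep Steps 1–5 of Section VI. Each column of (14) has squared norm at most $9/16+N/(32M^2)\le N/M$, so the individual power constraints hold. Coordinate $i$ is sent by the user $t$ with $t\equiv i\pmod M$.

Let $n'=n/M$, and let $\mu_t$ be the average of $\mathbb E(k_i-2e_i)$ over the $n'$ coordinates of user $t$. Then $\sum_t\mu_t=M\mu$.

Modify Step 6 so that coordinate $i$ in batch $f$ belongs to codeword $j=Mf+i$, for $f=1-n',\dots,n'b-1$. Codeword $j$ then uses only coordinates of the user $t\equiv j\pmod M$. It uses each of them $\nu$ times, in $s=n'\nu$ distinct frames. Decoding in increasing order of $j$ again supplies all the preceding coordinates.

The analysis of Step 6 now applies to user $t$, with $(n',\mu_t)$ in place of $(n,\mu)$ and the same $\nu$. This user achieves $\max(0,\mu_t-7)$ digits per coordinate; a user of rate zero sends zero strings. Each user has two coordinates per channel use. By (19), the sum rate is at least

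$$2M(\mu-7)\log q\ge\Phi-O(M\lambda).\qquad∎$$
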